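# A short proof of the tropical weak approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The purpose of this paper is to give a short proof of the *tropical weak approximation theorem* of Amini and Iriarte. We observe that a coherent family of antichains on a dual cone complex defines a coherent ideal sheaf, and we obtain the required rational function from one application of the Chinese remainder theorem. The argument works over any field.

We then give direct proofs of the other theorems announced in their introduction: the *duality theorem*, the description of the *tropical topology*, and the *limit formula* for higher rank skeleta. These proofs do not depend on the approximation theorem.

## 1. Introduction

The purpose of this paper is to simplify the foundations of the geometry of higher rank valuations developed in [AI22]. We concentrate on the tropical weak approximation theorem, which prescribes the initial terms of a rational function along all the strata of a divisor at once. We first state the results and then compare the proofs with earlier ones.

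Throughout, $X$ is a smooth variety over a field $\kappa$, with function field $K$, and $D$ is a simple normal crossing (SNC) divisor on $X$.

### 1.1. Refined tropicalization and weak approximation

The dual cone complex $\Sigma(D)$ has one cone $\sigma=\mathbb R_+^{I_\sigma}$ for each stratum of $D$. Here $I_\sigma$ indexes the components of $D$ containing the stratum. Let $\eta_\sigma$ be the generic point of the stratum. A function $f$ regular at $\eta_\sigma$ can be expanded in local equations of these components. The coordinatewise minimal exponents of the expansion form an antichain $A_f^\sigma\subset\mathbb Z_+^{I_\sigma}$.

A family of antichains $A^\sigma\subset \mathbb Z_+^{I_\sigma}$, $\sigma\in\Sigma(D)$, is *coherent* if
$$A^\tau=\min\,\mathrm{pr}_{\sigma,\tau}(A^\sigma)\qquad\text{for every face }\tau\subseteq\sigma .$$
Here $\mathrm{pr}_{\sigma,\tau}\colon\mathbb Z^{I_\sigma}\to\mathbb Z^{I_\tau}$ is the projection, and $\min$ denotes the set of minimal elements.

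**Theorem 1.1** (Tropical weak approximation theorem)**.** *Suppose $X$ is quasi-projective. For every coherent family of antichains $(A^\sigma)$, there is a function $f\in K$, regular at every $\eta_\sigma$, such that $A_f^\sigma=A^\sigma$ for all $\sigma\in\Sigma(D)$.*

**Corollary 1.2.** *Suppose $X$ is quasi-projective. Every tropical function on $\Sigma(D)$ equals $\mathrm{trop}(f)$ for some $f\in K^*$.*

### 1.2. Tangent cones and higher rank skeleta

Fix $k\ge1$ and order $\mathbb R^k$ lexicographically. Let $X^{\mathrm{bir},k}$ be the set of valuations $K^*\to\mathbb R^k$ trivial on $\kappa$. It carries the topology of pointwise convergence, for the Euclidean topology on $\mathbb R^k$. Let $\mathscr M^k(D)$ be the subset of valuations which are quasi-monomial with respect to $D$. The remaining terms below are defined in Sections 4–6.

**Theorem 1.3** (Duality theorem)**.** *There is a bijection $\xi\mapsto\nu_\xi$ from the tangent cone bundle $T\mathcal C^{k-1}\Sigma(D)$ to $\mathscr M^k(D)$, lying over the bijection between $\Sigma(D)$ and $\mathscr M^1(D)$. For $\xi=(x;w_1,\dots,w_{k-1})$ and $F=\mathrm{trop}(f)$, we have*
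$$\nu_\xi(f)=\bigl(F(x),\,D_{w_1}F(x),\,\dots,\,D_{w_1,\dots,w_{k-1}}F(x)\bigr).$$

**Theorem 1.4** (Characterization of the tropical topology)**.** *Let $\Sigma$ be a cone complex. As $\widetilde\Sigma$ runs over its subdivisions, the $\widetilde\Sigma$-open subsets of $T\mathcal C^{k-1}\Sigma$ are open in the tropical topology and form a basis of it.*

**Theorem 1.5** (Limit formula)**.** *Suppose $\kappa$ has characteristic zero or, more generally, that the resolution property* (R) *of Section 6.2 holds. Each compactified log-smooth pair $\mathbf Y$ over $X$ gives a continuous retraction $r_{\mathbf Y}\colon X^{\mathrm{bir},k}\to T\mathcal C^{k-1}\Sigma(\mathbf Y)$. These maps induce homeomorphisms*
$$\mathscr F^jX^{\mathrm{bir},k}\ \xrightarrow{\ \sim\ }\ \varprojlim_{\mathbf Y}\ \mathscr F^j\,T\mathcal C^{k-1}\Sigma(\mathbf Y),\qquad 0\le j\le k,$$
*where $\mathscr F^\bullet$ is the centroidal filtration and $\mathscr F^0$ is the whole space.*

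The proof in [AI22] also obtains (R) from resolution of singularities. We have only made this hypothesis explicit.

### 1.3. Related work

All five statements are due to Amini and Iriarte [AI22]. Their proof of Theorem 1.1 constructs an "adapted family" of rational functions from auxiliary divisors and ample linear systems. It raises these functions to a large power, bounds the resulting exponents by a pigeonhole argument on common faces, and takes a generic linear combination. We replace all of these steps by the gluing of an ideal sheaf and an interpolation at finitely many closed points. No generic choice is made, so finite fields are allowed.

The passage from compatible data on cones to ideal sheaves is classical in toroidal and logarithmic geometry; see [KKMS73, Chapter II] and [Kat94]. The Newton polyhedra systems of [MS17] are a related notion. What we add is the use of this passage to prove Theorem 1.1. The acknowledgments of [AI22] report that Boucksom, and independently Mauri and Mazzon, pointed out more direct methods for Corollary 1.2. That corollary does not record the antichains. Our deduction of it uses a classical way of making a piecewise linear function concave.

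Admissible expansions and the rank one limit formula appear in the work of Jonsson and Mustaţă [JM12]. Spaces of higher rank valuations were studied by Foster and Ranganathan [FR16]. In Sections 4–6 we keep several ideas of [AI22] and [JM12]: the lexicographic reading of tangent cones, the Topology-Mixing Lemma, the use of finite closed covers, and the stabilization of values on a log resolution. We do without the approximation theorem, the retraction inequality, and the stabilization of centers.

### 1.4. Organization of the paper

Section 2 fixes the definitions needed for Theorem 1.1, and Section 3 proves it. The rest of the paper is not needed for that proof. Section 4 proves Theorem 1.3 and Corollary 1.2. Sections 5 and 6 prove Theorems 1.4 and 1.5.

### Basic notations

Varieties are integral, separated and of finite type over $\kappa$. Their points need not be closed. We write $\le$ for the coordinatewise order on $\mathbb Z^I$ and $\preceq$ for the lexicographic order on $\mathbb R^k$. Antichains in $\mathbb Z_+^I$ are finite, by Dickson's lemma. For $m\in\mathbb Z^I$, we set $z^m=\prod z_i^{m_i}$ and $\langle m,\xi\rangle=\sum m_i\xi_i$, where the $\xi_i$ lie in $\mathbb R$ or $\mathbb R^k$.

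## 2. Dual complexes and antichains

### 2.1. Dual complexes

Write $D=\sum_{i\in\mathcal I}D_i$ with $D_i$ irreducible. The SNC condition says that, at each point, local equations $z_i$ of the components through that point are part of a regular system of parameters.

A *stratum* is a connected component of some $\bigcap_{i\in I}D_i$, including $X$ for $I=\varnothing$. Strata are regular, hence irreducible. We denote by $S_\sigma$ the stratum of the cone $\sigma\in\Sigma(D)$. By definition, $\tau$ is a face of $\sigma$ exactly when $S_\tau\supseteq S_\sigma$. Different cones may have the same rays.

For $p\in X$, let $\sigma(p)$ be the cone of the smallest stratum through $p$. Then $I_{\sigma(p)}=\{i\mid p\in D_i\}$, and $p\in S_\tau$ if and only if $\tau\subseteq\sigma(p)$. Consequently the sets
$$U_\sigma:=\{p\in X\mid\sigma(p)\subseteq\sigma\}=X\setminus\bigcup_{\tau\not\subseteq\sigma}S_\tau$$
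form an open cover of $X$. We have $\sigma(\eta_\sigma)=\sigma$, so $\eta_\sigma\in U_\sigma$.

### 2.2. Admissible expansions

Put $\mathcal O_\sigma=\mathcal O_{X,\eta_\sigma}$. The $z_i$, $i\in I_\sigma$, form a regular system of parameters of this ring. An *admissible expansion* of $f\in\mathcal O_\sigma$ is an expression $f=\sum_\beta c_\beta z^\beta$ in $\widehat{\mathcal O}_\sigma$ in which every $c_\beta$ is zero or a unit. One defines
$$A_f^\sigma:=\min\{\beta\mid c_\beta\ne0\}.$$
For completeness, we check that this makes sense.

**Lemma 2.1.** *The set $A_f^\sigma$ is independent of the expansion and of the equations $z_i$. It is the unique antichain $A$ such that $f=\sum_{a\in A}u_az^a$ for some units $u_a\in\mathcal O_\sigma^\times$.*

*Proof.* By Cohen's structure theorem, $\widehat{\mathcal O}_\sigma=L[[z]]$ for a field $L$. The power series of $f$ is one admissible expansion. Let $B$ be its set of minimal exponents.

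Take any admissible expansion, with set of minimal exponents $A$, and expand its coefficients as power series. Every exponent of $f$ then dominates an element of $A$, and the coefficient of $z^a$ for $a\in A$ is $c_a(0)\neq0$. Hence $A=B$. Multiplying the $z_i$ by units does not change which $c_\beta$ are nonzero.

Finally, $f$ lies in the ideal generated by the $z^b$, $b\in B$, in $\widehat{\mathcal O}_\sigma$. By faithful flatness, $f=\sum_{b\in B}u_bz^b$ with $u_b\in\mathcal O_\sigma$. Since $u_b(0)$ is the coefficient of $z^b$ in $f$, each $u_b$ is a unit. Any sum of this form is an admissible expansion, which gives uniqueness. ∎

## 3. Tropical weak approximation theorem

Fix a coherent family of antichains $(A^\sigma)$.

### 3.1. The ideal sheaf of a coherent family

For $p\in X$, take local equations $z_i$ of the components through $p$ and set
$$J_p:=\bigl(z^a\mid a\in A^{\sigma(p)}\bigr)\subseteq\mathcal O_{X,p}.$$

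**Lemma 3.1.** *The ideals $J_p$ are the stalks of a coherent ideal sheaf $\mathcal J$ on $X$.*

*Proof.* On $U_\sigma$, consider the coherent ideal sheaf
$$\mathcal J_\sigma:=\sum_{a\in A^\sigma}\mathcal O_{U_\sigma}\Bigl(-\sum_{i\in I_\sigma}a_iD_i\Bigr).$$
Let $p\in U_\sigma$, so that $\tau=\sigma(p)$ is a face of $\sigma$. The components $D_i$ with $i\notin I_\tau$ miss $p$. The stalk of $\mathcal J_\sigma$ at $p$ is therefore generated by the $z^b$ with $b\in\mathrm{pr}_{\sigma,\tau}(A^\sigma)$. The minimal such $b$ suffice, and by coherence they form $A^\tau$. Thus the stalk is $J_p$, whichever $\sigma$ was used, and the $\mathcal J_\sigma$ glue. ∎

### 3.2. Proof of Theorem 1.1

For each cone $\sigma$, choose a closed point $p_\sigma$ in the nonempty locally closed set $S_\sigma\cap U_\sigma$. Then $\sigma(p_\sigma)=\sigma$, so these points are distinct. A finite subset of a quasi-projective variety lies in an affine open set [Liu02, Proposition 3.3.36]. Let $\operatorname{Spec}R$ be such an open set for the $p_\sigma$. Let $\mathfrak m_\sigma\subset R$ be their maximal ideals, and let $J\subseteq R$ be the ideal of sections of $\mathcal J$.

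By the Chinese remainder theorem, $R\to\prod_\sigma R/\mathfrak m_\sigma$ is surjective. Tensoring with $J$ gives a surjection
$$J\longrightarrow\prod_\sigma J/\mathfrak m_\sigma J=\prod_\sigma J_{p_\sigma}/\mathfrak m_\sigma J_{p_\sigma}.$$
Choose $f\in J$ whose component at each $\sigma$ is the class of $\sum_{a\in A^\sigma}z^a$, the $z_i$ being local equations at $p_\sigma$. Since these monomials generate $J_{p_\sigma}$, we get
$$f=\sum_{a\in A^\sigma}(1+\epsilon_a)\,z^a\qquad\text{with }\epsilon_a\in\mathfrak m_\sigma\mathcal O_{X,p_\sigma}.$$
The coefficients $1+\epsilon_a$ are units in $\mathcal O_{X,p_\sigma}$, hence in its localization $\mathcal O_\sigma$. So $f\in\mathcal O_\sigma$, and this is an admissible expansion whose exponents form the antichain $A^\sigma$. Therefore $A_f^\sigma=A^\sigma$. ∎

**Remark 3.2.** Quasi-projectivity cannot be omitted, even in the toric case, contrary to an indication in [AI22, §5.2]. Suppose the conclusion of Theorem 1.1 holds for a smooth complete toric variety and its toric boundary. For each $i$, we get a function $f_i$ which is a local equation of $D_i$ at every torus-fixed point. Its polar divisor $E_i$ misses the fixed points, so it contains no invariant curve.

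Given an invariant curve $C$, choose $D_i$ meeting $C$ transversally at a fixed point. Then $f_i|_C$ has a simple zero, hence a pole, and $E_i\cdot C>0$. Thus $\sum_iE_i$ is positive on all invariant curves. It is therefore ample by the toric Kleiman criterion [CLS11, Theorem 6.3.13], and the variety is projective. ⋄

## 4. Quasi-monomial valuations and tropical functions

As in [AI22], a *cone complex* is a finite collection of strictly convex rational polyhedral cones glued along faces, the lattice of a face being saturated in that of the cone. Subdivisions are rational, and any two have a common refinement. A function on a cone complex is *tropical* if it is integral linear on each cone of some subdivision.

### 4.1. Quasi-monomial valuations

For $\xi\in(\mathbb R^k_{\succeq0})^{I_\sigma}$ and nonzero $f\in\mathcal O_\sigma$, put
$$\nu_\xi(f):=\min_{\preceq}\{\langle a,\xi\rangle\mid a\in A_f^\sigma\}.$$
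This is the least weight of a monomial in the power series of $f$. The parts of least weight multiply in the domain $L[[z]]$, so $\nu_\xi$ extends to a valuation of $K$. These valuations form $\mathscr M^k(D)$.

**Lemma 4.1.** *Let $\tau\subseteq\sigma$ be the face with $I_\tau=\{i\mid\xi_i\ne0\}$. Then $\nu_\xi$ is the same whether computed on $\sigma$ or on $\tau$. Its center is $\eta_\tau$, and $\nu_\xi(z_i)=\xi_i$.*

*Proof.* Call the two valuations $\nu^\sigma$ and $\nu^\tau$. By Lemma 2.1, $\nu^\sigma$ is the smallest valuation on $\mathcal O_\sigma$ which is nonnegative and has the value $\xi_i$ on each $z_i$. The same holds for $\nu^\tau$ on $\mathcal O_\tau$.

The ring $\mathcal O_\tau$ is the localization of $\mathcal O_\sigma$ at $\mathfrak p=(z_i\mid i\in I_\tau)$, and $\nu^\sigma$ vanishes on $\mathcal O_\sigma\setminus\mathfrak p$. So both valuations are nonnegative on $\mathcal O_\tau$, and they agree on the $z_i$. Each therefore dominates the other on $\mathcal O_\sigma$, and they are equal. The remaining assertions follow from the formula for $\nu^\tau$. ∎

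Thus $\mathscr M^k(D)$ consists of the sets $(\mathbb R^k_{\succeq0})^{I_\sigma}$ glued along faces. For $k=1$ we recover $\Sigma(D)$, and we define $\mathrm{trop}(f)(x):=\nu_x(f)$ for $f\in K^*$.

Each cone of $\Sigma(D)$ embeds in $\mathbb R_+^{\mathcal I}$, compatibly with faces. On each cone, $\mathrm{trop}(f)$ is a difference of two minima of integral linear forms on $\mathbb R^{\mathcal I}$. Cutting all cones by the hyperplanes where two of these forms agree shows that $\mathrm{trop}(f)$ is tropical.

### 4.2. Tangent cones

For a cone $\gamma$, the set $T\mathcal C^{k-1}\gamma$ consists of the tuples $\xi=(x;w_1,\dots,w_{k-1})$ such that
$$x+\varepsilon w_1+\dots+\varepsilon^jw_j\in\gamma\qquad\text{for }0\le j<k\text{ and all small }\varepsilon>0.$$
Gluing these sets along faces defines $T\mathcal C^{k-1}\Sigma$. From now on we abbreviate $T\mathcal C^{k-1}$ to $T$.

For a linear form $m$, put $\langle m,\xi\rangle=(m(x),m(w_1),\dots,m(w_{k-1}))$. For small $\varepsilon>0$, a polynomial in $\varepsilon$ has the sign of its first nonzero coefficient. So if $\gamma$ is defined by the inequalities $m_1\ge0,\dots,m_s\ge0$, then
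$$T\gamma=\{\xi\mid\langle m_l,\xi\rangle\succeq0\text{ for }l=1,\dots,s\}.\tag{4.1}$$
For the same reason, the arc $x+\sum_{j<k}\varepsilon^jw_j$ stays, for small $\varepsilon$, in one cone of any given subdivision. Hence $T\Sigma$ is unchanged by subdivision.

For a tropical function $F$, let $D_{w_1}F(x)$ be the one-sided directional derivative. Recursively, let $D_{w_1,\dots,w_j}F(x)$ be the right derivative at $\varepsilon=0$ of $D_{w_1,\dots,w_{j-1}+\varepsilon w_j}F(x)$. Denote by $\mathscr DF(\xi)\in\mathbb R^k$ the vector of derivatives displayed in Theorem 1.3. Then
$$F|_\gamma=m\ \text{ and }\ \xi\in T\gamma\quad\Longrightarrow\quad\mathscr DF(\xi)=\langle m,\xi\rangle.\tag{4.2}$$
This follows by induction on $j$: by (4.1), the tuple $(x;w_1,\dots,w_{j-1}+\varepsilon w_j)$ lies in $T\mathcal C^{j-1}\gamma$ for small $\varepsilon\ge0$.

### 4.3. Proof of Theorem 1.3

Applied to the coordinate forms, (4.1) says that $T\sigma=(\mathbb R^k_{\succeq0})^{I_\sigma}$. Lemma 4.1 then gives the bijection, and the first coordinate of $\nu_\xi$ is $\nu_x$.

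Let $\xi\in T\sigma$ and $0\neq f\in\mathcal O_\sigma$. Choose $a\in A_f^\sigma$ with $\nu_\xi(f)=\langle a,\xi\rangle$. The function $\mathrm{trop}(f)$ equals $a$ on the cone
$$\gamma=\{y\in\sigma\mid\langle b-a,y\rangle\ge0\text{ for all }b\in A_f^\sigma\},$$
and $\xi\in T\gamma$ by (4.1). So $\mathscr D\,\mathrm{trop}(f)(\xi)=\nu_\xi(f)$ by (4.2). Taking quotients gives the formula on $K^*$. ∎

### 4.4. Proof of Corollary 1.2

Let $F$ be tropical. Choose a finite set $\Lambda$ of integral linear forms on $\mathbb R^{\mathcal I}$ containing an extension of each linear piece of $F$. Put
$$G(x)=\sum_{\{\ell,\ell'\}\subseteq\Lambda}\min\{\ell(x),\ell'(x)\}+n\sum_{i\in\mathcal I}x_i .$$
Both $G$ and $F+G$ are concave on each cone. Indeed, suppose $F$ passes from $\ell$ to $\ell'$ along a segment of direction $v$. Its slope rises by at most $|\ell(v)-\ell'(v)|$, while the slope of $\min\{\ell,\ell'\}$ drops by exactly this amount. For a large integer $n$, both functions are also nondecreasing in every coordinate.

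As $F=(F+G)-G$, it suffices to realize a tropical function $H$ which is concave and nondecreasing on each cone. Set
$$P^\sigma=\{a\in\mathbb Z_+^{I_\sigma}\mid\langle a,\cdot\rangle\ge H\text{ on }\sigma\},\qquad A^\sigma=\min P^\sigma.$$
By concavity, $H|_\sigma$ is the minimum of its linear pieces on full-dimensional subcones. These pieces belong to $P^\sigma$, so $H|_\sigma=\min_{a\in A^\sigma}\langle a,\cdot\rangle$.

For a face $\tau\subseteq\sigma$, we have $\mathrm{pr}_{\sigma,\tau}(P^\sigma)=P^\tau$. One inclusion is restriction. For the other, extend $b\in P^\tau$ by coordinates larger than all the slopes of $H$. Hence $(A^\sigma)$ is coherent, and Theorem 1.1 gives $f$ with $\mathrm{trop}(f)=H$. ∎

## 5. Tropical topology on tangent cone bundles

### 5.1. Definition of the topology

The *tropical topology* on $T\Sigma$ is the coarsest one for which $\mathscr DF\colon T\Sigma\to\mathbb R^k$ is continuous for every tropical function $F$. Given a subdivision $\widetilde\Sigma$, a set $U\subseteq T\Sigma$ is *$\widetilde\Sigma$-open* if $U\cap T\gamma$ is open in the Euclidean topology of $T\gamma$ for every $\gamma\in\widetilde\Sigma$.

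### 5.2. Proof of Theorem 1.4

Let $U$ be $\widetilde\Sigma$-open. This property survives refinement. After a barycentric subdivision, we may therefore assume that the cones of $\widetilde\Sigma$ are simplicial and determined by their rays. For each ray $\rho$, choose a tropical function $F_\rho$ which is linear on the cones of $\widetilde\Sigma$, positive on $\rho\setminus\{0\}$, and zero on the other rays.

By (4.1) and (4.2), the smallest cone whose tangent cone contains $\xi$ is spanned by the rays with $\mathscr DF_\rho(\xi)\neq0$. Hence
$$T\gamma=\{\xi\mid\mathscr DF_\rho(\xi)=0\text{ for all }\rho\not\subseteq\gamma\}$$
is tropically closed. The remaining $\mathscr DF_\rho$ are linear coordinates on $T\gamma$, so $T\gamma\setminus U$ is tropically closed too. The complement of $U$ is the finite union of these sets, and thus $U$ is open.

Conversely, the tropical topology has a basis of finite intersections $\bigcap_l(\mathscr DF_l)^{-1}(W_l)$ with $W_l\subseteq\mathbb R^k$ open. By (4.2), such a set is $\widetilde\Sigma$-open as soon as all the $F_l$ are linear on the cones of $\widetilde\Sigma$. ∎

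## 6. The retraction map and the limit formula

### 6.1. The retraction map

Let $X^{\beth,k}\subseteq X^{\mathrm{bir},k}$ be the subspace of valuations with a center on $X$. Suppose $\nu$ has center $p\in U_\sigma$. Let $z_i$, $i\in I_\sigma$, be local equations of the $D_i$ at $p$, and put
$$r_D(\nu):=\bigl(\nu(z_i)\bigr)_{i\in I_\sigma}\in T\sigma.\tag{6.1}$$
This point of $T\Sigma(D)$ does not depend on the choices, since $z_i$ is a unit for $i\notin I_{\sigma(p)}$. Lemma 4.1 gives $r_D(\nu_\xi)=\xi$.

**Lemma 6.1** (Topology-Mixing Lemma of [AI22])**.** *For $f\in K^*$, the set $\{\nu\mid\nu(f)\succeq0\}$ is closed in $X^{\mathrm{bir},k}$.*

*Proof.* We may assume $f\neq-1$. The set is then the union of the closed sets $\{\nu(f)=0\}$ and $\{\nu(1+f)=0\}$. ∎

**Proposition 6.2.** *The map $r_D\colon X^{\beth,k}\to T\Sigma(D)$ is continuous, and $\xi\mapsto\nu_\xi$ is a topological embedding.*

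*Proof.* Let $F$ be a tropical function, linear on the cones of a subdivision. Cover $X$ by finitely many affine open sets $V$, each contained in some $U_\sigma$, on which the $D_i$ have equations $z_i$. Let $\gamma\subseteq\sigma$ be a cone of the subdivision, defined by integral inequalities $m_1\ge0,\dots,m_s\ge0$, and write $F|_\gamma=m$ with $m\in\mathbb Z^{I_\sigma}$. The set
$$C_{V,\gamma}=\{\nu\mid\nu\succeq0\text{ on }\mathcal O(V)\text{ and on }z^{m_1},\dots,z^{m_s}\}$$
is closed by Lemma 6.1. By (4.1), it consists of the valuations centered in $V$ with $r_D(\nu)\in T\gamma$. These finitely many closed sets therefore cover $X^{\beth,k}$.

On $C_{V,\gamma}$, (4.2) gives $\mathscr DF(r_D(\nu))=\nu(z^m)$, which is continuous in $\nu$. So $r_D$ is continuous. The map $\xi\mapsto\nu_\xi$ is continuous by Theorem 1.3 and has the continuous left inverse $r_D$, so it is an embedding. ∎

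In particular, the functions $\mathrm{trop}(f)$ alone define the tropical topology, whether or not $X$ is quasi-projective. We now identify $\xi$ with $\nu_\xi$.

### 6.2. Log-smooth pairs

A *compactified log-smooth pair* $\mathbf Y$ over $X$ consists of a smooth proper variety $Y$, an SNC divisor $E=E^\circ+E^\infty$ on it, and a birational map $\varphi\colon Y\dashrightarrow X$. The map $\varphi$ must have domain $Y\setminus E^\infty$, be proper from this domain to $X$, and send $Y\setminus E$ isomorphically onto the complement of the image of $E^\circ$.

We write $\mathbf Y'\ge\mathbf Y$ if the birational map $\pi\colon Y'\dashrightarrow Y$ is a morphism and $\pi^{-1}(E)\subseteq E'$. We call $\mathbf Y$ *adapted* to $f\in K^*$ if $\operatorname{div}(f)$ is supported on $E$. Resolution of singularities enters only through the following property.

> **(R)** Given finitely many pairs and finitely many elements of $K^*$, some pair dominates all the former and is adapted to all the latter.

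Property (R) holds in characteristic zero. By Nagata's theorem [Nag62], $X$ is open in a proper variety $\overline X$. After a blow-up, $\overline X\setminus X$ is the support of a Cartier divisor. Choose a dense open set $X_0\subseteq X$ on which the given functions are units and which is identified with an open subset of each given $Y_l\setminus E_l$. Let $W$ be the closure of $X_0$ in $\overline X\times\prod_lY_l$. Hironaka's theorem [Hir64] provides a proper birational morphism $Y\to W$, an isomorphism over $X_0$, with $Y$ smooth and $E=Y\setminus X_0$ an SNC divisor. Take for $E^\infty$ the preimage of $\overline X\setminus X$.

Put $\Sigma(\mathbf Y)=\Sigma(E)$. Every valuation has a center on the proper variety $Y$. Proposition 6.2 therefore gives a continuous retraction $r_{\mathbf Y}:=r_E$ of $X^{\mathrm{bir},k}$ onto its subspace $T\Sigma(\mathbf Y)$.

**Lemma 6.3.**

1. *If $\mathbf Y$ is adapted to $f$, then $r_{\mathbf Y}(\nu)(f)=\nu(f)$ for all $\nu$.*
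2. *If $\mathbf Y'\ge\mathbf Y$, then $r_{\mathbf Y}\circ r_{\mathbf Y'}=r_{\mathbf Y}$.*

*Proof.* Let $p'$ be the center of $\nu$ on $Y'$, and put $\nu'=r_{\mathbf Y'}(\nu)$. The center $\eta_{\sigma(p')}$ of $\nu'$ specializes to $p'$. A function whose divisor is supported on $E'$ near $p'$ is a unit at $p'$ times a Laurent monomial in local equations of the components of $E'$. So $\nu$ and $\nu'$ agree on it. Taking $\mathbf Y'=\mathbf Y$ proves (1).

For (2), apply this to the pullbacks of local equations of the components of $E$ at $p=\pi(p')$. The center of $\nu'$ on $Y$ specializes to $p$. Hence (6.1) computes both $r_{\mathbf Y}(\nu)$ and $r_{\mathbf Y}(\nu')$ on the cone $\sigma(p)$ from these same equations. ∎

The *centroidal filtrations* are defined as follows. Let $\mathrm{proj}_j\colon\mathbb R^k\to\mathbb R^j$ be the projection to the first $j$ coordinates. A valuation $\nu$ lies in $\mathscr F^jX^{\mathrm{bir},k}$ if $\mathrm{proj}_j\circ\nu$ has a center on $X$. A point $\xi$ lies in $\mathscr F^jT\Sigma(\mathbf Y)$ if $\mathrm{proj}_j(\xi_i)=0$ for every coordinate $i$ belonging to a component of $E^\infty$. For $j\geq1$, this says that $(x;w_1,\dots,w_{j-1})\in T\mathcal C^{j-1}\Sigma(E^\circ)$.

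### 6.3. Proof of Theorem 1.5

By Lemma 6.3(2), the retractions define a continuous map $r\colon X^{\mathrm{bir},k}\to\varprojlim T\Sigma(\mathbf Y)$. We construct its inverse.

Let $s=(\nu_{\mathbf Y})$ be a point of the limit and let $f\in K^*$. Choose $\mathbf Y$ adapted to $f$. By Lemma 6.3(1), $\nu_{\mathbf Y'}(f)=\nu_{\mathbf Y}(f)$ for all $\mathbf Y'\ge\mathbf Y$. Define $q(s)(f)$ to be this eventual value. By (R), it is well defined, and the valuation axioms for $q(s)$ can be checked on a single pair. The map $q$ is continuous because $q(s)(f)=\nu_{\mathbf Y}(f)$ for a pair $\mathbf Y$ depending only on $f$.

Lemma 6.3(1) gives $q\circ r=\mathrm{id}$. Moreover, the net $(\nu_{\mathbf Y'})$ converges to $q(s)$ in the Hausdorff space $X^{\mathrm{bir},k}$. By continuity,
$$r_{\mathbf Y}(q(s))=\lim_{\mathbf Y'}r_{\mathbf Y}(\nu_{\mathbf Y'})=\nu_{\mathbf Y}.$$
So $r\circ q=\mathrm{id}$, and $r$ is a homeomorphism.

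It remains to compare the filtrations. Let $p$ and $p_j$ be the centers of $\nu$ and $\mathrm{proj}_j\circ\nu$ on $Y$. Then $p_j$ specializes to $p$. A component of $E$ with equation $z_i$ at $p$ therefore contains $p_j$ exactly when $\mathrm{proj}_j(\nu(z_i))\ne0$. Since $Y\setminus E^\infty\to X$ is proper, $\mathrm{proj}_j\circ\nu$ has a center on $X$ exactly when $p_j\notin E^\infty$. Thus
$$\mathscr F^jX^{\mathrm{bir},k}=r_{\mathbf Y}^{-1}\bigl(\mathscr F^jT\Sigma(\mathbf Y)\bigr)\qquad\text{for every }\mathbf Y.$$
The transition maps therefore preserve the filtrations, and $r$ restricts to the stated homeomorphisms. ∎

**Remark 6.4.** This section uses only that the topology of $\mathbb R^k$ is Hausdorff, so it also covers the Hahn–Berkovich topology. The same proof expresses $X^{\beth,k}$ as the limit over log-smooth pairs proper over $X$. In that case $q(s)$ has a center on $X$ because $X^{\beth,k}$ is closed, by Lemma 6.1. ⋄

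**Remark 6.5.** A further variant in [AI22, Theorem 9.1] concerns valuations without a center on $X$ and compactifications which leave $X$ unchanged. It is not part of Theorem 1.5, and it fails as stated. Take $X=\mathbb A^2$ with coordinates $x,y$, and $k=1$. On each log-smooth compactification, restrict the boundary equations to the line $y=0$ and take their orders at its point at infinity. This gives a compatible family of nonzero points of the dual complexes. On a toric compactification containing the cone spanned by $(0,1)$ and $(-1,n)$, a valuation retracting to this point satisfies $\nu(y)\ge n$. No real valuation does so for all $n$. ⋄
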